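\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medskip\noindent{\it Proof}.}{\hfill$\Box$\medskip}

\newcommand{\V}{\operatorname{Var}}
\newcommand{\C}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\dKol}{d_{\rm Kol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Sharp Central Limit Theorems for the Poisson-Voronoi Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
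\maketitle

\begin{abstract}
The volume of the Poisson-Voronoi approximation is shown to satisfy a central limit theorem in total variation for every Borel set of positive and finite volume. At intensity $\lambda$ the error is $o(\lambda^{-(d-1)/(2d)})$, and no better rate holds for all sets. For convex bodies the error is $O(\lambda^{-(d+1)/(2d)})$ if $d\geq3$, which is optimal, and $O(\lambda^{-1/2})$ if $d=2$. The order of the variance is determined for all sets, and its exact asymptotics for all sets of finite perimeter. The proofs rest on a cluster expansion and an Edgeworth expansion.
\end{abstract}

\section{Introduction}

Let $\eta$ be a stationary Poisson point process of intensity $\lambda>0$ in $\R^d$, $d\geq2$. The Voronoi cell $V_x$ of $x\in\eta$ consists of the points of $\R^d$ that have $x$ as a nearest neighbour in $\eta$. Given a Borel set $K$ with $0<\Vol(K)<\infty$, we consider its Poisson-Voronoi approximation and the volume of this random set,
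$$\A(K)=\bigcup_{x\in\eta\cap K}V_x,\qquad \PV(K)=\Vol(\A(K)).$$
The mean of $\PV(K)$ is $\Vol(K)$. Our subject is the distance between
$$W_\lambda=\frac{\PV(K)-\Vol(K)}{\sqrt{\V\PV(K)}}$$
and a standard Gaussian random variable $N$. The total variation distance $\dTV(W_\lambda,N)$ is the supremum of $|\P(W_\lambda\in B)-\P(N\in B)|$ over Borel sets $B$, and the Kolmogorov distance $\dKol\leq\dTV$ is the supremum over half-lines.

The approximation goes back to \cite{KT}. For convex bodies, an upper bound for the variance was obtained in \cite{HR}, and Schulte \cite{Schulte} proved a matching lower bound and the convergence of $W_\lambda$ to $N$ in distribution. Reitzner, Spodarev and Zaporozhets \cite[Remark 2.2]{RSZ} conjectured that $\lambda^{(d+1)/(2d)}(\PV(K)-\Vol(K))$ has a Gaussian limit, with variance proportional to the perimeter $\Per(K)$, whenever $\Per(K)<\infty$. Yukich \cite{Yukich} confirmed this for $C^2$ boundaries, and the variance asymptotics were extended in \cite{TY} to a class of sets with touching balls at almost all boundary points. For binomial input, certain fractal boundaries are treated in \cite{LRP,LRV} under assumptions on their parallel sets. The best rate known to us is $\dKol=O(\lambda^{-(d-1)/(2d)})$, due to Lachi\`eze-Rey, Schulte and Yukich \cite[Section 5.3]{LSY}. It requires regularity of $\partial K$ and is presumed there to be optimal. (In \cite{LSY,TY,Yukich} the process is restricted to a cube.)

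Our main result needs no assumption on the boundary, holds in total variation, and shows that for a fixed set the convergence is always faster than this. Throughout, $c$ and $C$ are positive constants that depend only on $d$, unless stated otherwise.

\begin{theorem}\label{thm:CLT}
Let $K\subset\R^d$ be a Borel set with $0<\Vol(K)<\infty$.
\begin{itemize}
\item[a)] For all $\lambda>0$,
$$\dTV(W_\lambda,N)\leq C\min\left\{\frac{1}{\lambda\sqrt{\V\PV(K)}},\ (\lambda\Vol(K))^{-\frac{d-1}{2d}}\right\}.$$
\item[b)] As $\lambda\to\infty$, $\dTV(W_\lambda,N)=o(\lambda^{-\frac{d-1}{2d}})$.
\item[c)] Part b) is best possible. For every positive function $\varepsilon(\lambda)\to0$ there is a compact set $K$ of finite perimeter for which $\dKol(W_\lambda,N)$ is not $O(\varepsilon(\lambda)\lambda^{-\frac{d-1}{2d}})$.
\end{itemize}
\end{theorem}

In the convex setting of \cite{Schulte} the exponent itself improves.

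\begin{theorem}\label{thm:convex}
Let $K$ be a convex body with surface area $S(K)$ and inradius $r_K>0$. For $\lambda\geq r_K^{-d}$,
$$\dTV(W_\lambda,N)\leq C\left(\frac{\lambda^{-\frac{d+1}{2d}}}{r_K\sqrt{S(K)}}+\frac{\lambda^{-\frac{d-1}{d}}}{S(K)}\right).$$
For every $d\geq3$ there is a parallelepiped $K$ with $\liminf_{\lambda\to\infty}\lambda^{\frac{d+1}{2d}}\dKol(W_\lambda,N)>0$.
\end{theorem}
Hence $\lambda^{-(d+1)/(2d)}$ is the optimal rate for convex bodies if $d\geq3$. In the plane we obtain $\lambda^{-1/2}$ in place of $\lambda^{-1/4}$, but we have not proved that this is optimal; see Remark \ref{rem:plane}.

The proofs also give the variance. Put $\omega_K(r)=\sup_{\|h\|\leq r}\Vol(K\Delta(K+h))$.

\begin{theorem}\label{thm:variance}
For every Borel set $K$ with $0<\Vol(K)<\infty$ and all $\lambda>0$,
$$c\,\lambda^{-1}\omega_K(\lambda^{-1/d})\leq\V\PV(K)\leq C\,\lambda^{-1}\omega_K(\lambda^{-1/d}).$$
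Moreover, there is a constant $\gamma_2\in(0,\infty)$ depending only on $d$ such that
$$\lim_{\lambda\to\infty}\lambda^{1+\frac1d}\V\PV(K)=\gamma_2\Per(K)\in(0,\infty].$$
\end{theorem}
Together, Theorems \ref{thm:CLT} and \ref{thm:variance} prove the conjecture of \cite{RSZ} stated above. Its companion for $\Vol(\A(K)\Delta K)$ is not considered here.

The proofs combine bounds on all cumulants with a decomposition of $\PV(K)$ into conditionally independent terms with bounded densities. This yields an Edgeworth expansion. Its first correction term is small because exchanging a half-space with its complement reverses the sign of the volume error.

Several of the tools have a history. The cumulant bounds come from a polymer expansion \cite{GK}, controlled by an induction in the manner of Dobrushin \cite{Dobrushin}. Cumulant methods in geometric probability are developed in \cite{BY,ERS}; for related results on stationary random measures see \cite{KY,LR}. Conditioning on favourable local configurations was used for variance bounds in \cite{AB}, for local limit theorems in \cite{PP} and for total variation bounds in \cite{CX}. The link between $\A(K)$ and the translates of $K$ is taken from \cite{RSZ}.

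Section \ref{sec:prelim} collects geometric facts, and Section \ref{sec:abstract} contains the Edgeworth expansion in abstract form. Its hypotheses are verified in Section \ref{sec:variance}, where Theorem \ref{thm:variance} is proved. Theorems \ref{thm:CLT} and \ref{thm:convex} follow in Sections \ref{sec:CLT} and \ref{sec:convex}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and scaling.} We write $|B|$ for volume, $\#B$ for cardinality, $B^d(x,r)$ for a ball and $\kappa_d=|B^d(0,1)|$. For $x=(x_1,\ldots,x_m)\in(\R^d)^m$ let $\|x\|_*=\max_i\|x_i\|$.

From now on $\eta$ has intensity one. Let $z(y)$ be the point of $\eta$ nearest to $y$ and $\rho(y)=\|y-z(y)\|$, so that $\P(\rho(y)>t)=e^{-\kappa_dt^d}$. For a Borel set $M$ with $0<|M|<\infty$ put
$$F=F(M)=\int_{\R^d}\big(\1_M(z(y))-\1_M(y)\big)\,dy,\qquad b(M)=\omega_M(1).$$
As the law of $z(y)-y$ does not depend on $y$, we have $\E F=0$. Let $\Gamma_m(M)$ be the $m$-th cumulant of $F$ and $\sigma^2=\Gamma_2(M)$. With $R=\lambda^{1/d}$ and $M=RK$, the variable $\lambda(\PV(K)-\Vol(K))$ of the introduction is distributed as $F$. Thus $W_\lambda$ is distributed as $F/\sigma$, and $b(M)=\lambda\omega_K(\lambda^{-1/d})$.

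\paragraph{Translates and perimeter.} The perimeter $\Per(M)$ is the total variation of the distributional gradient of $\1_M$. If it is finite, it equals the Hausdorff measure $\cH^{d-1}(\partial^*M)$ of the reduced boundary, which carries an outer unit normal $n$, and $|M\Delta(M+h)|\leq\Per(M)\|h\|$; see \cite[Chapter 3]{AFP}. For convex bodies $\Per(M)=S(M)$.

\begin{lemma}\label{lem:b}
\begin{itemize}
\item[a)] $|M\Delta(M+h)|\leq\lceil\|h\|\rceil b(M)$ for all $h$, and $|M\Delta(M+h)|\geq b(M)/2$ for some unit vector $h$.
\item[b)] $b(M)>0$, and $b(M)\geq c|M|^{(d-1)/d}$ if $|M|\geq1$.
\item[c)] If $\Per(K)=\infty$, then $b(RK)/R^{d-1}\to\infty$ as $R\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $h\mapsto|M\Delta(M+h)|$ is continuous and subadditive, and every vector of length at most one is a sum of two unit vectors. This gives a). For b), define $t$ by $\kappa_dt^d=2|M|$. Since $\int|M\cap(M+h)|\,dh=|M|^2$, some $h\in B^d(0,t)$ satisfies $|M\cap(M+h)|\leq|M|/2$, and a) yields $b(M)\geq|M|/\lceil t\rceil$. Finally, if $\phi$ is smooth and compactly supported with $|\phi|\leq1$, difference quotients show that $|\int_K\partial_i\phi|\leq\liminf_{r\to0}\omega_K(r)/r$. So $\Per(K)=\infty$ forces $\omega_K(r)/r\to\infty$, which is c).
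\end{proof}

\paragraph{Dilation volumes.} For $M$ of finite perimeter and $x\in(\R^d)^m$ let
$$u_M(x)=\Big|\bigcup_{i}(M+x_i)\Big|-|M|,\qquad s_M(x)=\int_{\partial^*M}\max_i\langle x_i,n\rangle\,d\cH^{d-1}.$$
Both are bounded in modulus by $m\Per(M)\|x\|_*$. Kiderlen and Rataj \cite[Theorem 1.1]{KR} proved that $u_K(tx)/t\to s_K(x)$ as $t\downarrow0$ for every $K$ of finite volume and perimeter. Equivalently,
\begin{equation}\label{eqn:KR}
\lim_{R\to\infty}R^{1-d}u_{RK}(x)=s_K(x).
\end{equation}
For convex bodies we need an error bound.

\begin{lemma}\label{lem:dilation}
If $M$ is a convex body, then $|u_M(x)-s_M(x)|\leq Cm\,S(M)\|x\|_*^2/r_M$.
\end{lemma}
\begin{proof}
We may assume $\|x\|_*\leq r_M$ and $B^d(0,r_M)\subset M$. Choose an outer unit normal $n(p)$ measurably for $p\in\partial M$ and put $h(p)=\langle p,n(p)\rangle\geq r_M$. For measurable $g:\partial M\to[-1,1]$, the set $M[g]=\{tp:p\in\partial M,\ 0\leq t\leq1+g(p)\}$ has volume
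$$\frac1d\int_{\partial M}(1+g)^dh\,d\cH^{d-1}=|M|+\int_{\partial M}gh\,d\cH^{d-1}+O\Big(\int_{\partial M}g^2h\,d\cH^{d-1}\Big).$$
Take $g_i=\langle x_i,n\rangle/h$. If $tp\in M+x_i$, then $\langle tp-x_i,n(p)\rangle\leq h(p)$, so $M+x_i\subset M[g_i]$. Since $\int_{\partial M}n\,d\cH^{d-1}=0$, the volume formula gives $|M[g_i]\setminus(M+x_i)|\leq CS(M)\|x\|_*^2/r_M$. Now apply the same formula to $\bigcup_iM[g_i]=M[\max_ig_i]$.
\end{proof}

\section{An abstract Edgeworth expansion}\label{sec:abstract}

In this section $F$ is any centred random variable with cumulants $\Gamma_m$ and variance $\sigma^2>0$, and constants depend only on a parameter $a\geq1$. We call a finite sum
$$F=F'+\sum_{u\in\mathcal U}\xi_uY_u$$
an \emph{$a$-regular decomposition} if the $\xi_u$ are independent $\{0,1\}$-valued variables and there is a $\sigma$-field $\mathcal G$ with the following properties. The variables $F'$ and $\xi_u$ are $\mathcal G$-measurable. Given $\mathcal G$, the $Y_u$ with $\xi_u=1$ are independent, take values in $[-a,a]$ and have densities bounded by $a$. The \emph{size} of the decomposition is $\sum_u\E\xi_u$.

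Let $\varphi$ be the standard Gaussian density, $H_m=(-1)^m\varphi^{(m)}/\varphi$ and $\chi_m=\Gamma_m/\sigma^m$.

\begin{theorem}\label{thm:abstract}
Assume that
\begin{itemize}
\item[(A1)] $|\Gamma_m|\leq a^mm!\,\sigma^2$ for $m\geq2$, and $\E e^{\tau F}=\exp\big(\sum_{m\geq2}\Gamma_m\tau^m/m!\big)$ for complex $|\tau|<1/a$;
\item[(A2)] $F$ has an $a$-regular decomposition of size at least $\sigma^2/a$.
\end{itemize}
Put $q=\big(1+\frac{\chi_3}{6}H_3+\frac{\chi_4}{24}H_4+\frac{\chi_3^2}{72}H_6\big)\varphi$. Then $|\P(F/\sigma\in B)-\int_Bq|\leq C\sigma^{-3}$ for all Borel sets $B$. In particular,
\begin{equation}\label{eqn:twosided}
\begin{split}
c(|\chi_3|+|\chi_4|)-C\sigma^{-3}&\leq\dKol(F/\sigma,N)\\
&\leq\dTV(F/\sigma,N)\leq C(|\chi_3|+|\chi_4|+\sigma^{-3}).
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
We follow the classical Fourier argument (see \cite{Petrov}). By (A1), $|\chi_3|\leq C/\sigma$ and $|\chi_4|\leq C/\sigma^2$, so all claims are trivial for $\sigma<1$. Let $\sigma\geq1$, $W=F/\sigma$ and $\delta=1/(8a^3)$.

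For $|s|\leq\delta\sigma$ we have $\E e^{isW}=e^{-s^2/2}g_s(1/\sigma)$, where
$$g_s(w)=\exp\Big(\sum_{m\geq3}\frac{\Gamma_m}{m!\,\sigma^2}(is)^mw^{m-2}\Big).$$
For complex $|w|\leq\sigma^{-1}+\delta(1+|s|)^{-3}$ the exponent has modulus at most $2a^3|s|^3|w|\leq(s^2+1)/4$. By Cauchy's estimate, $|g_s^{(4)}|\leq C(1+|s|)^{12}e^{s^2/4}$ on $[0,1/\sigma]$. Taylor's formula of order three at $w=0$ now gives
\begin{equation}\label{eqn:low}
\Big|\E e^{isW}-\int e^{isx}\tilde q(x)\,dx\Big|\leq C\sigma^{-4}(1+|s|)^{12}e^{-s^2/4},\qquad|s|\leq\delta\sigma.
\end{equation}
Here $\tilde q=q+\sigma^{-3}P\varphi$, where $P$ is a polynomial of degree at most nine with coefficients bounded by $C$.

Let $\nu=\sum_u\xi_u$. By (A2), $\E\theta^\nu\leq e^{-(1-\theta)\sigma^2/a}$ for $0<\theta<1$. Hence the measure $\mu=\P(W\in\cdot\,,\nu\geq2)$ differs from the law of $W$ by a mass of at most $2e^{-c\sigma^2}$. Let $\psi_u$ be the conditional characteristic function of $Y_u$ on $\{\xi_u=1\}$. Plancherel's identity gives $\int|\psi_u|^2\leq2\pi a$. For $|t|\geq\delta$, $\alpha\in\R$ and $\epsilon>0$, the set of $y\in[-a,a]$ with $ty-\alpha$ within $\epsilon$ of $2\pi\Z$ has length at most $C\epsilon$. For a small fixed $\epsilon$ it has probability at most $1/2$, whence $|\psi_u(t)|\leq\theta:=(1+\cos\epsilon)/2$. Using the $L^2$ bound for two factors and this bound for the others, we get
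$$\int_{|s|>\delta\sigma}|\hat\mu(s)|\,ds\leq2\pi a\sigma\,\E\theta^{\nu-2}\leq C\sigma e^{-c\sigma^2}.$$
Together with (\ref{eqn:low}) and Fourier inversion, this shows that $\mu$ has a density $p$ with $\|p-\tilde q\|_\infty\leq C\sigma^{-4}$. So $\int_{-\sigma}^\sigma|p-\tilde q|\leq C\sigma^{-3}$. Outside $[-\sigma,\sigma]$ both $p$ and $|\tilde q|$ have mass at most $C\sigma^{-4}$, because $\E W^4\leq C$. This proves the expansion.

The upper bound in (\ref{eqn:twosided}) is immediate. The lower bound holds because the primitives of $H_3\varphi$, $H_4\varphi$ and $H_6\varphi$ are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{thm:variance}}\label{sec:variance}

We return to $F=F(M)$ and begin with the upper bound.

\begin{proposition}\label{prop:cumulants}
There is $r>0$, depending only on $d$, such that $\E e^{\tau F}$ has an analytic logarithm on $\{|\tau|<r\}$ which vanishes at $0$ and is bounded by $Cb(M)$. In particular, $|\Gamma_m(M)|\leq Cr^{-m}m!\,b(M)$ for all $m$.
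\end{proposition}
\begin{proof}
Let $L\geq1$, to be chosen in terms of $d$, and put $\delta=e^{-L^d}$ and $r=\delta/(2L^d)$. For $k\in\Z^d$ and $U\subset\Z^d$ let $Q_k=L(k+[0,1)^d)$, $Q_U=\bigcup_{k\in U}Q_k$ and
$$F_k=\int_{Q_k}\big(\1_M(z(y))-\1_M(y)\big)\,dy.$$
For $|\tau|\leq r$ we have $|e^{\tau F_k}-1|\leq\delta|F_k|/L^d\leq\delta$.

\emph{Step 1: localization.} Call $k$ empty if $\eta(Q_k)=0$, and let $\nu(U)$ be the number of empty sites in $U$. Let $t_k$ be the $\ell^\infty$-distance from $k$ to the nearest nonempty site, and put
$$D_k=\{j\in\Z^d:\|j-k\|_\infty\leq2d(t_k+1)\}.$$
Then $z(y)\in Q_{D_k}$ for $y\in Q_k$. For each fixed $D$, the event $\{D_k=D\}$ and the value of $F_k$ on it are determined by $\eta\cap Q_D$.

If $t_k=0$, then $\#D_k\leq(9d)^d$. Otherwise $D_k$ contains at least $t_k^d$ empty sites and $\#D_k\leq(9dt_k)^d$. For finite $I\subset\Z^d$ and $U=\bigcup_{k\in I}D_k$, Vitali's covering lemma provides disjoint cubes among these $D_k$ that cover at least a fraction $3^{-d}$ of $U$. Hence
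\begin{equation}\label{eqn:vitali}
\#U\leq\alpha(\#I+\nu(U)),\qquad\alpha=(27d)^d.
\end{equation}

\emph{Step 2: expansion.} Let $\mathcal C(I,U)$ be the event that the cubes $D_k$, $k\in I$, have union $U$ and a connected intersection graph. For finite connected $U\subset\Z^d$ define
$$\zeta(U)=\sum_{\emptyset\neq I\subset U}\E\Big[\1_{\mathcal C(I,U)}\prod_{k\in I}(e^{\tau F_k}-1)\Big].$$
The variables in brackets depend only on $\eta\cap Q_U$. For finite $\Lambda\subset\Z^d$ let $G_\Lambda=\sum_{k\in\Lambda}F_k\1(D_k\subset\Lambda)$ and $Z(\Lambda)=\E e^{\tau G_\Lambda}$. Write
$$e^{\tau G_\Lambda}=\sum_{I\subset\Lambda}\prod_{k\in I}\1(D_k\subset\Lambda)(e^{\tau F_k}-1)$$
and split each $I$ into the components of the intersection graph. By independence, $Z(\Lambda)$ is the sum of $\prod_i\zeta(U_i)$ over all families $\{U_i\}$ of disjoint connected subsets of $\Lambda$. Consequently, for $k\in\Lambda$,
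\begin{equation}\label{eqn:recursion}
Z(\Lambda)=Z(\Lambda\setminus\{k\})+\sum_{U:\,k\in U\subset\Lambda}\zeta(U)Z(\Lambda\setminus U).
\end{equation}

\emph{Step 3: the weights.} Let $M_U$ be the one of $Q_U\cap M$ and $Q_U\setminus M$ with the smaller volume. On $\mathcal C(I,U)$, for $k\in I$ and $y\in Q_k$, both $y$ and $z(y)$ lie in $Q_U$, so the integrand of $F_k$ is at most $\1_{M_U}(y)+\eta(M_U)$ in modulus. Thus $|F_k|/L^d\leq|M_U|+\eta(M_U)$. We use this for one factor and obtain from (\ref{eqn:vitali})
$$|\zeta(U)|\leq2^{\#U}\delta^{\#U/\alpha}\,\E\big[\delta^{-\nu(U)}(|M_U|+\eta(M_U))\big].$$
Sites are empty independently with probability $\delta$, so $\E\delta^{-\nu(U)}\leq2^{\#U}$. Adding a point cannot increase $\nu(U)$, so the Mecke formula gives $\E[\delta^{-\nu(U)}\eta(M_U)]\leq|M_U|2^{\#U}$. Therefore
$$|\zeta(U)|\leq\bar\zeta(U):=2|M_U|(4\delta^{1/\alpha})^{\#U}.$$
Put $\epsilon_k=\sum_{U\ni k}2^{\#U}\bar\zeta(U)$. At most $(2d)^{2n}$ connected sets of cardinality $n$ contain $k$, and so $\epsilon_k\leq2L^d\sum_{n\geq1}n(32d^2\delta^{1/\alpha})^n$. We fix $L$ so large that this is at most $1/2$.

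Next, $|M_U|\leq2|Q_U\cap M|\,|Q_U\setminus M|/|Q_U|$. A point of $\R^d$ lies in $Q_{U+j}$ for exactly $\#U$ values of $j$. By Lemma \ref{lem:b} a),
$$\sum_{j\in\Z^d}|M_{U+j}|\leq2\int_M\int_{M^C}\1(\|x-y\|\leq dL\#U)\,dy\,dx\leq C(\#U)^{d+1}b(M).$$
Summing over the translation classes of connected sets, we arrive at
$$\sum_k\epsilon_k\leq Cb(M)\sum_{n\geq1}n^{d+2}(32d^2\delta^{1/\alpha})^n\leq Cb(M).$$

\emph{Step 4: conclusion.} We claim that $Z(\Lambda)\neq0$ and $|Z(\Lambda)/Z(\Lambda\setminus\{k\})-1|\leq\epsilon_k$ for all $k\in\Lambda$. If this holds for smaller sets, then $|Z(\Lambda\setminus U)/Z(\Lambda\setminus\{k\})|\leq2^{\#U-1}$ for $k\in U\subset\Lambda$, and the claim for $\Lambda$ follows from (\ref{eqn:recursion}).

Removing the sites one at a time, we see that $Z(\Lambda)$ has an analytic logarithm bounded by $2\sum_k\epsilon_k\leq Cb(M)$ for $|\tau|\leq r$. As $\Lambda\uparrow\Z^d$, $G_\Lambda\to F$ almost surely, since $\sum_k|F_k|$ has finite mean. The bound $\E e^{\pm rG_\Lambda}\leq e^{Cb(M)}$ gives uniform integrability, so $Z(\Lambda)\to\E e^{\tau F}$ for $|\tau|<r$. Montel's theorem and Cauchy's estimate finish the proof.
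\end{proof}

For the lower bound we use a cell that is a simplex with its nucleus close to a vertex. Moving the nucleus in a suitable direction then takes volume from all neighbours at once, whichever of them belong to $M$.

\begin{proposition}\label{prop:decomposition}
For some $a\geq1$ depending only on $d$, $F$ has an $a$-regular decomposition of size at least $cb(M)$. In particular, $\sigma^2\geq cb(M)$.
\end{proposition}
\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis, $\bar e=e_1+\ldots+e_d$, $p_i=-e_i$ for $i\leq d$, and $p_{d+1}=2\bar e$. Consider points $x$ near $0$ and $x_i$ near $p_i$. Let $\Delta$ be the Voronoi cell of $x$ in $\{x,x_1,\ldots,x_{d+1}\}$, and let $\Phi_i$ be its facet towards $x_i$. Let $C_i$ be the cell of $x_i$ in $\{x_1,\ldots,x_{d+1}\}$, which does not depend on $x$, and put
$$v_i(x)=|\Delta\cap C_i|=|\{y\in C_i:\|y-x\|\leq\|y-x_i\|\}|.$$
When $x$ moves with velocity $\bar e$, the bisector of $x$ and $x_i$ has normal velocity $\langle y-x,\bar e\rangle/\|x_i-x\|$ at $y$. Hence
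$$\partial_{\bar e}v_i(x)=\frac{1}{\|x_i-x\|}\int_{\Phi_i}\langle y-x,\bar e\rangle\,\cH^{d-1}(dy).$$
For $x=0$ and $x_i=p_i$, $\Delta$ is the simplex given by $\langle y,e_i\rangle\geq-1/2$ for $i\leq d$ and $\langle y,\bar e\rangle\leq d$. The functional $\langle\cdot,\bar e\rangle$ equals $-d/2$ at one vertex and $d$ at the others, so it is at least $d-3/2>0$ at the centroid of each facet. By continuity there are $\epsilon\in\{1/2,1/3,\ldots\}$ and $\varrho>0$ such that, for all $x\in[0,\epsilon]^d$ and $x_i\in p_i+[0,\epsilon]^d$, the simplex $\Delta$ and all $x_i$ lie in $B^d(0,\varrho)$ and
\begin{equation}\label{eqn:monotone}
\partial_{\bar e}v_i(x)\geq c,\qquad i=1,\ldots,d+1.
\end{equation}

By Lemma \ref{lem:b} a) and rotation invariance we may assume $|M\Delta(M+p_1)|\geq b(M)/2$. For $u\in\epsilon\Z^d$ let $q_u=u+[0,\epsilon)^d$, and let $E_u$ be the larger of $q_u\cap M$ and $q_u\setminus M$. Let $E_u'$ be the part of $q_{u+p_1}$ on which $\1_M$ differs from its value on $E_u$. Then
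$$\int_{q_u}|\1_M(x+p_1)-\1_M(x)|\,dx\leq|E_u'|+|q_u\setminus E_u|\leq|E_u'|+|E_{u-p_1}'|,$$
so $\sum_u|E_u'|\geq b(M)/4$. By passing to a coset of a sparse sublattice, we find a finite set $\mathcal U\subset\epsilon\Z^d$ with mutual distances greater than $6\varrho$ and $\sum_{u\in\mathcal U}|E_u'|\geq cb(M)$.

For $u\in\mathcal U$ let $\xi_u$ be the indicator of the event that $\eta\cap B^d(u,3\varrho)$ consists of exactly $d+2$ points: one point $X_u\in E_u$, one point $x_1\in E_u'$, and one point $x_i\in q_u+p_i$ for each $i\geq2$. The $\xi_u$ are independent, and $\E\xi_u\geq c|E_u'|$.

Delete from $\eta$ all $X_u$ with $\xi_u=1$. Let $F'$ be the value of $F$ for the remaining configuration, and let $\mathcal G$ be generated by this configuration and the $\xi_u$. Given $\mathcal G$, the deleted points are independent and uniform on the sets $E_u$. The cell of $X_u$ in $\eta$ is its simplex $\Delta\subset B^d(u,\varrho)$, and every point of $\Delta$ is closer to each $x_i$ than to any point outside $B^d(u,3\varrho)$. Hence $F=F'+\sum_u\xi_uY_u$, where
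$$Y_u=\sum_{i=1}^{d+1}\big(\1_M(X_u)-\1_M(x_i)\big)v_i(X_u).$$
As $\1_M$ is constant on $E_u$, we have $Y_u=\pm\sum_{i\in J}v_i(X_u)$, where the sign and the set $J\ni1$ are $\mathcal G$-measurable. By (\ref{eqn:monotone}) and Fubini's theorem along lines parallel to $\bar e$, the preimage in $q_u$ of a Borel set $B\subset\R$ under $\sum_{i\in J}v_i$ has volume at most $C|B|$. Since $|E_u|\geq\epsilon^d/2$, the conditional density of $Y_u$ is bounded by $C$. Also $|Y_u|\leq\kappa_d\varrho^d$, so the decomposition is $a$-regular for some $a$.

A density bounded by $a$ has variance at least $1/(12a^2)$. Thus $\sigma^2\geq\E\V(F\mid\mathcal G)\geq cb(M)$.
\end{proof}

To find exact asymptotics we separate the roles of $M$ and $\eta$. Let $m\geq2$ and $y\in(\R^d)^m$. For a partition $\pi$ of $\{1,\ldots,m\}$, let $P_{y,\pi}$ be the law of $(z(y_1),\ldots,z(y_m))$ when an independent copy of $\eta$ is used for each block. Put
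$$\Theta_y=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\,P_{y,\pi},\qquad\cK_m=\int\Theta_{(0,y_2,\ldots,y_m)}\,dy_2\ldots dy_m.$$
Then $\Theta_y(B_1\times\ldots\times B_m)$ is the joint cumulant of the variables $\1(z(y_i)\in B_i)$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[a)] If $y_1=0$ and $p\geq0$, then $\int(1+\|x\|_*)^p\,|\Theta_y|(dx)\leq C_{m,p}\exp(-c_m\|y\|_*^d)$. So $\cK_m$ is a finite signed measure with finite absolute moments of all orders. It is invariant under orthogonal maps of $\R^d$.
\item[b)] $\int g\,d\cK_m=0$ if $g$ has polynomial growth and does not depend on one of the $x_i$.
\item[c)] $\displaystyle\Gamma_m(M)=\int\Big|\bigcap_i(M-x_i)\Big|\,\cK_m(dx)=(-1)^{m+1}\int u_M(x)\,\cK_m(dx)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\|y\|_*/(2m)>0$. The points $y_i$ split into two groups at distance at least $2s$. If $B_i$ lies in the open ball of radius $s$ around $y_i$, then $\1(z(y_i)\in B_i)$ is determined by $\eta$ in that ball. The variables then form two independent groups, and their joint cumulant vanishes. So $\Theta_y$ is concentrated on the set where $\max_i\|x_i-y_i\|\geq s$, and there $\|x\|_*\leq(2m+1)\max_i\|x_i-y_i\|$. Under every $P_{y,\pi}$, $\|x_i-y_i\|$ is distributed as $\rho(0)$. This gives the bound in a), and the invariance is inherited from $\eta$. Part b) holds because a joint cumulant with a constant entry is zero.

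All moments of $F$ are finite, so multilinearity gives $\Gamma_m(M)=\int\Theta_y(M^m)\,dy$. By stationarity, $\Theta_y(M^m)=\int\prod_i\1_M(x_i+y_1)\,\Theta_{(0,y_2-y_1,\ldots,y_m-y_1)}(dx)$. Integrating over $y$ yields the first formula in c). The second follows by inclusion-exclusion, b) and the reflection $x\mapsto-x$.
\end{proof}

Define $\gamma_m=(-1)^{m+1}\int\max_i\langle x_i,e\rangle\,\cK_m(dx)$. This does not depend on the unit vector $e$.

\begin{proposition}\label{prop:asymptotics}
Let $m\geq2$. If $\Per(K)<\infty$, then $R^{1-d}\Gamma_m(RK)\to\gamma_m\Per(K)$ as $R\to\infty$. If $M$ is a convex body, then $|\Gamma_m(M)-\gamma_mS(M)|\leq C_mS(M)/r_M$. For odd $m$, $\gamma_m=0$.
\end{proposition}
\begin{proof}
By Fubini's theorem, $(-1)^{m+1}\int s_M\,d\cK_m=\gamma_m\Per(M)$. The first claim now follows from Lemma \ref{lem:K} c), (\ref{eqn:KR}) and dominated convergence, and the second from Lemma \ref{lem:dilation}. For real numbers $a_i$ one has $\max_ia_i=\sum_{I\neq\emptyset}(-1)^{\#I+1}\min_{i\in I}a_i$. By Lemma \ref{lem:K} b) and reflection,
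$$\int\max_i\langle x_i,e\rangle\,d\cK_m=(-1)^{m+1}\int\min_i\langle x_i,e\rangle\,d\cK_m=(-1)^m\int\max_i\langle x_i,e\rangle\,d\cK_m,$$
which proves the last claim.
\end{proof}

Propositions \ref{prop:cumulants} and \ref{prop:decomposition} give
\begin{equation}\label{eqn:sigma}
cb(M)\leq\sigma^2\leq Cb(M),
\end{equation}
which is the first assertion of Theorem \ref{thm:variance}. For finite perimeter, the limit is the case $m=2$ of Proposition \ref{prop:asymptotics}. It is positive by (\ref{eqn:sigma}) and Lemma \ref{lem:b} b), so $\gamma_2>0$. For infinite perimeter, use (\ref{eqn:sigma}) and Lemma \ref{lem:b} c). \hfill$\Box$

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

By Propositions \ref{prop:cumulants} and \ref{prop:decomposition} and (\ref{eqn:sigma}), $F(M)$ satisfies (A1) and (A2) with $a$ depending only on $d$. So (\ref{eqn:twosided}) holds for all $M$, and we have in particular
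\begin{equation}\label{eqn:main}
\frac{c|\Gamma_3(M)|-C}{\sigma^3}\leq\dKol(W_\lambda,N)\leq\dTV(W_\lambda,N)\leq C\Big(\frac{|\Gamma_3(M)|}{\sigma^3}+\frac1{\sigma^2}\Big).
\end{equation}

\paragraph{Parts a) and b).} Since $|\Gamma_3(M)|\leq C\sigma^2$ and $\dTV\leq1$, we get $\dTV(W_\lambda,N)\leq C/\sigma$. If $|M|\geq1$, then $\sigma^2\geq c|M|^{(d-1)/d}$ by Lemma \ref{lem:b} b), and for $|M|<1$ the second bound in a) is trivial. This proves a).

If $\Per(K)=\infty$, then $\sigma^2/R^{d-1}\to\infty$, and b) follows from a). Otherwise $\sigma^2$ has order $R^{d-1}$ and $\Gamma_3(RK)=o(R^{d-1})$ by Proposition \ref{prop:asymptotics}, so b) follows from (\ref{eqn:main}).

\paragraph{Part c).} The set will be a union of thin slabs. The first formula in Lemma \ref{lem:K} c) shows that
\begin{align}
|\Gamma_3(M)-\Gamma_3(M')|&\leq C|M\Delta M'|,\label{eqn:lip}\\
|\Gamma_3(M\cup M')-\Gamma_3(M)-\Gamma_3(M')|&\leq C|M'|/t\quad\text{if }\operatorname{dist}(M,M')\geq t.\label{eqn:add}
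\end{align}
For $x\in(\R^d)^3$ let $w_x(n)=\max_i\langle x_i,n\rangle-\min_i\langle x_i,n\rangle$. For the slab $M=[0,t]^{d-1}\times[0,\theta]$, dominated convergence gives
$$\lim_{t\to\infty}\frac{\Gamma_3(M)}{|M|}=g(\theta):=\int\big(1-w_x(e_d)/\theta\big)_+\,\cK_3(dx).$$
As $\theta\to0$, $g(\theta)$ tends to the $\cK_3$-measure of $\{w_x(e_d)=0\}$. This set is null for $P_{y,\pi}$ if $\pi$ has more than one block, because $\langle z(y_i),e_d\rangle$ has no atoms. For the partition with one block, its probability is at least $\P(z(0)=z(y_2)=z(y_3))>0$. So we can fix $\theta\in(0,1]$ with $g(\theta)>0$.

We choose $R_j\geq4^j$ recursively, with $R_{j+1}\geq R_j^d$, and put
$$P_j=[0,2^{-j}]^{d-1}\times[2^{-j},2^{-j}+\theta/R_j],\qquad K_j=P_1\cup\ldots\cup P_j.$$
Keep $R_1,\ldots,R_{j-1}$ fixed and let $R_j\to\infty$. Then $\Gamma_3(R_jK_{j-1})=o(R_j^{d-1})$ by Proposition \ref{prop:asymptotics}, and the distance between $R_jK_{j-1}$ and $R_jP_j$ tends to infinity. By (\ref{eqn:add}) we can therefore take $R_j$ so large that
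$$\Gamma_3(R_jK_j)\geq\tfrac12\theta g(\theta)(2^{-j}R_j)^{d-1}\qquad\text{and}\qquad2^{-j(d-1)}\geq j\,\varepsilon(R_j^d).$$
The set $K=\{0\}\cup\bigcup_jP_j$ is compact, and $\Per(K)\leq C$. Moreover $|R_j(K\setminus K_j)|\leq1$, so (\ref{eqn:lip}) gives $\Gamma_3(R_jK)\geq c(2^{-j}R_j)^{d-1}-C$. For $M=R_jK$ we have $\sigma^2\leq CR_j^{d-1}$ by (\ref{eqn:sigma}). With $\lambda_j=R_j^d$ and $j$ large, (\ref{eqn:main}) yields
$$\dKol(W_{\lambda_j},N)\geq c\,2^{-j(d-1)}R_j^{-\frac{d-1}{2}}\geq c\,j\,\varepsilon(\lambda_j)\lambda_j^{-\frac{d-1}{2d}}.$$
This proves c). \hfill$\Box$

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

Let $M=RK$ be convex with $r_M\geq1$. By Proposition \ref{prop:asymptotics}, there is $t\geq1$ depending only on $d$ with $\Gamma_2(tM)\geq\gamma_2S(tM)/2$. Since $b(tM)\leq t^db(M)$, (\ref{eqn:sigma}) implies $\sigma^2\geq cS(M)$. The same proposition gives $|\Gamma_3(M)|\leq CS(M)/r_M$. Inserting these two estimates into (\ref{eqn:main}) proves the upper bound.

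For the lower bound we need a parallelepiped $K$ for which $\Gamma_3(RK)$ has exact order $R^{d-2}$. We will deduce its existence from the sign of a single integral.

\begin{lemma}\label{lem:beta}
$\displaystyle\beta:=\int_{\{x_1=x_2\}}\|x_1-x_3\|^2\,\cK_3(dx)>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a covariance.} Let $v=|V_{z(0)}|$, and let $z'$ and $\rho'$ belong to an independent copy of $\eta$. Only the partitions having $1$ and $2$ in one block charge $\{x_1=x_2\}$. Integrating over $y_2$, we find
$$\beta=\int\E\big[v\big(\|z(0)-z(y)\|^2-\|z(0)-z'(y)\|^2\big)\big]\,dy.$$
Since $\nabla\rho^2(y)=2(y-z(y))$ almost everywhere, the difference of squares equals $\langle z(0)-y,\nabla\psi(y)\rangle+\psi(y)$ with $\psi=\rho^2-\rho'^2$. Put
$$f_0(y)=\C(v,\rho(y)^2),\qquad f_1(y)=\C(vz(0),\rho(y)^2)\in\R^d.$$
These functions are locally Lipschitz, and the integrand above is $\operatorname{div}(f_1-yf_0)+(d+1)f_0$. They are the integrals of $\|x_3-y\|^2$ and $x_1\|x_3-y\|^2$ over $\{x_1=x_2\}$ with respect to $\int\Theta_{(0,y_2,y)}\,dy_2$, so they decay exponentially by Lemma \ref{lem:K} a). The divergence theorem gives $\beta=(d+1)\int f_0$.

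\emph{Step 2: removing a ball.} Let $v_B$ be the value of $v$ for the configuration $\eta\setminus B$. Writing $\rho(y)^2=\int_0^\infty2t\,\1(\eta(B^d(y,t))=0)\,dt$, we obtain
$$f_0(y)=\int_0^\infty2te^{-\kappa_dt^d}\big(\E v_{B^d(y,t)}-\E v\big)\,dt.$$
Fix $B=B^d(0,t)$. Let $V(x)$ be the cell of $x$ in $\eta\cup\{x\}$, and for $x\notin B$ let $V'(x)\supset V(x)$ be its cell in $(\eta\setminus B)\cup\{x\}$. For $k\in\{0,1\}$, the Mecke formula and stationarity give
$$\E v_{B+y}^k=\int_{B^C}\E\big[|V'(x)|^k\1(-y\in V'(x))\big]dx,\qquad\E v^k=\int_{\R^d}\E\big[|V(x)|^k\1(-y\in V(x))\big]dx.$$
Subtracting and integrating over $y$ leads to
\begin{equation}\label{eqn:transport}
\int\big(\E v_{B+y}^k-\E v^k\big)dy=\int_{B^C}\E\big[|V'(x)|^{k+1}-|V(x)|^{k+1}\big]dx-|B|\,\E|V(0)|^{k+1}.
\end{equation}
The order of integration in $x$, $y$ and $t$ is immaterial, since the contribution of $x\notin B$ is nonnegative and that of $x\in B$ is integrable. It remains to show that (\ref{eqn:transport}) is positive for $k=1$. For $k=0$ its left side vanishes and $\E|V(0)|=1$, so
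\begin{equation}\label{eqn:mass}
\int_{B^C}\E\big[|V'(x)|-|V(x)|\big]dx=|B|.
\end{equation}

\emph{Step 3: two inequalities.} Fix $x\notin B$, write $V=V(x)$ and $V'=V'(x)$, and let $B_p$ be the open ball with centre $p$ and radius $\|p-x\|$. We have
$$|V'|^2-|V|^2=\int\1(p\in V'\setminus V)\,(|V'|+|V|)\,dp.$$
Condition on $p\in V'\setminus V$, that is, on $\eta(B_p\setminus B)=0$ and $\eta(B_p\cap B)\geq1$. Then $\eta\setminus B$ is a Poisson process on $(B\cup B_p)^C$, so $|V'|$ has conditional mean greater than $1$.

A Poisson process conditioned to be nonempty is contained, in a suitable coupling, in the union of an unconditioned one and an independent point. (Give the points independent uniform arrival times and single out the first.) So the conditioned $\eta$ is contained in $\tilde\eta\cup\{X\}$, with $\tilde\eta$ a copy of $\eta$ and $X$ independent of it. Then $V$ contains the part of the cell of $x$ in $\tilde\eta\cup\{x\}$ that lies in $\{y:\langle y-x,X-x\rangle\leq0\}$. By symmetry this part has mean volume $1/2$. With (\ref{eqn:mass}) we conclude that
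$$\int_{B^C}\E\big[|V'(x)|^2-|V(x)|^2\big]dx>\tfrac32|B|.$$

It now suffices to check that $\E|V(0)|^2\leq3/2$. With $x=0$ we have $\E|V(0)|^2=\iint e^{-|B_p\cup B_q|}\,dp\,dq$. Put $a_1=|B_p|$ and $a_2=|B_q|$. The balls $B_q$ and $B_{-q}$ are disjoint, as are $B_p$ and $B_{-p}$, and $|B_p\cap B_{-q}|=|B_{-p}\cap B_q|$. Hence $|B_p\cap B_q|+|B_p\cap B_{-q}|\leq\min(a_1,a_2)$. From $e^s+e^{s'}\leq1+e^{s+s'}$ for $s,s'\geq0$ we get
$$2\,\E|V(0)|^2\leq\int_0^\infty\!\!\int_0^\infty\big(e^{-a_1-a_2}+e^{-\max(a_1,a_2)}\big)\,da_1\,da_2=3.$$
This completes the proof.
\end{proof}

Recall the width $w_x(n)$ from Section \ref{sec:CLT}. For three points,
\begin{equation}\label{eqn:width}
w_x(n)=\tfrac12\sum_{i<j}|\langle x_i-x_j,n\rangle|.
\end{equation}

\begin{lemma}\label{lem:T}
There are linearly independent unit vectors $n_1,n_2$ with
$$T(n_1,n_2):=\int w_x(n_1)w_x(n_2)\,\cK_3(dx)\neq0.$$
\end{lemma}
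\begin{proof}
Let $[v]$ be the line spanned by $v\neq0$. Define a finite signed measure on pairs of lines through the origin by
$$\Xi=\sum_{(i,j,k)}\int\|x_j-x_i\|\,\|x_k-x_i\|\,\delta_{([x_j-x_i],[x_k-x_i])}\,\cK_3(dx),$$
where the sum runs over the six permutations of $(1,2,3)$. Multiply out the two widths using (\ref{eqn:width}). The terms involving only two of the points integrate to zero by Lemma \ref{lem:K} b). Representing lines by unit vectors, we are left with
$$4T(n_1,n_2)=\int|\langle v,n_1\rangle|\,|\langle v',n_2\rangle|\,\Xi(d[v],d[v']).$$
An even finite signed measure on the sphere is determined by its integrals of the functions $|\langle\cdot,n\rangle|$; see \cite[Section 3.5]{Schneider}. So these functions span a dense subspace of the even continuous functions, and $T\equiv0$ would imply $\Xi=0$.

Under each $P_{y,\pi}$, three distinct points are almost surely not collinear. Hence the diagonal $\{[v]=[v']\}$ receives mass only from configurations with $x_j=x_k$. By stationarity, $\cK_3$ is symmetric in the three points when tested against translation invariant functions. The mass of the diagonal is therefore $6\beta>0$. Thus $T\not\equiv0$, and as $T$ is continuous, $n_1$ and $n_2$ can be taken linearly independent.
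\end{proof}

Extend $n_1,n_2$ to a basis $n_1,\ldots,n_d$ of unit vectors, and let $D=|\det(n_1,\ldots,n_d)|$. For $a_1,\ldots,a_d>0$, the parallelepiped $K=\{p:0\leq\langle p,n_l\rangle\leq a_l,\ l=1,\ldots,d\}$ satisfies
$$\Big|\bigcap_i(RK-x_i)\Big|=\frac1D\prod_{l=1}^d\big(Ra_l-w_x(n_l)\big)_+.$$
We integrate this with respect to $\cK_3$. Since all moments are finite, dropping the positive parts changes the integral by less than any power of $1/R$. The coefficients of $R^d$ and $R^{d-1}$ vanish by Lemma \ref{lem:K} b) and (\ref{eqn:width}). Therefore
$$\Gamma_3(RK)=\frac{a_1\cdots a_d}{D}\sum_{l<l'}\frac{T(n_l,n_{l'})}{a_la_{l'}}\,R^{d-2}+O(R^{d-3}).$$
By Lemma \ref{lem:T}, the $a_l$ can be chosen so that the sum is not zero. For $d\geq3$ we then have $|\Gamma_3(RK)|\to\infty$, and $\sigma^2$ has order $R^{d-1}$. So the lower bound in (\ref{eqn:main}) has order $R^{d-2-3(d-1)/2}=\lambda^{-(d+1)/(2d)}$. \hfill$\Box$

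\begin{remark}\label{rem:plane}\rm
For a convex body in the plane, Proposition \ref{prop:asymptotics} gives $\Gamma_3(RK)=O(1)$ and $\Gamma_4(RK)=\gamma_4S(K)R+O(1)$. By (\ref{eqn:twosided}) there are two possibilities. If $\gamma_4\neq0$, both $\dKol(W_\lambda,N)$ and $\dTV(W_\lambda,N)$ have exact order $\lambda^{-1/2}$ for every convex body. If $\gamma_4=0$, they are $O(\lambda^{-3/4})$ for every convex body. We have not determined which case occurs.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm:CLT} a) is uniform in $K$, so the set may vary with $\lambda$. In that case $W_\lambda$ converges to $N$ if and only if $\lambda\Vol(K)\to\infty$. The condition is necessary because $\PV(K)$ has an atom of mass $e^{-\lambda\Vol(K)}$ at zero.
\end{remark}

\end{document}
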